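\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Arboreal representations of bicritical rational functions]
{On the arboreal representations of a family of bicritical rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goksel and Jones state that the arboreal Galois representation of
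$(z^2+a)/z^2$ with basepoint $0$ is surjective when $a=-2(2m^2-1)^2$ and $m$
is a positive integer not congruent to $1$ modulo $4$. We give a short proof,
which needs only quadratic reciprocity, the Euclidean algorithm, and basic
facts about $2$-groups. Its main step is a closed formula for a family of
Jacobi symbols attached to the critical orbit. The proof also bypasses a step
of the original argument that fails because of a sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a non-zero integer and let $\phi(z)=(z^2+a)/z^2$. The critical
points of $\phi$ are $0$ and $\infty$, and they lie in the single orbit
$0\mapsto\infty\mapsto 1\mapsto 1+a\mapsto\cdots$. If this orbit never returns
to $0$, then the iterated preimages of $0$ form a complete binary rooted tree
$T_\infty$ whose $n$th level is $\phi^{-n}(0)$. Write $T_n$ for the part of the
tree up to level $n$, and put $K_n=\Q(\phi^{-n}(0))$ and $G_n=\Gal(K_n/\Q)$.
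Then $G_n$ is a subgroup of $\Aut(T_n)$, and $G_\infty=\varprojlim G_n$ is a
subgroup of $\Aut(T_\infty)$. Our purpose is to prove the following result of
Goksel and Jones \cite[Theorem 1.2]{GJ}.

\begin{theorem}\label{thm:main}
Suppose that $a=-2(2m^2-1)^2$, where $m\geq 1$ is an integer and
$m\not\equiv 1\pmod 4$. Then $[K_n:K_{n-1}]=2^{2^{n-1}}$ for every $n\geq 1$,
and $G_\infty=\Aut(T_\infty)$.
\end{theorem}

Call a family of non-zero rational numbers \textit{independent modulo squares}
if no product over a finite non-empty subfamily is a square in $\Q$. A standard
argument, given in full in Proposition \ref{prop:criterion}, reduces Theorem
\ref{thm:main} to the next statement.

\begin{theorem}\label{thm:indep}
For $a$ as in Theorem \ref{thm:main}, the numbers
$-a,\ \phi^3(0),\ \phi^4(0),\ \phi^5(0),\ldots$ are independent modulo squares.
\end{theorem}

The proof in \cite{GJ} follows the work of Odoni \cite{odoni} and Stoll
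\cite{stoll92} on $x^2+a$. It uses rigid divisibility, M\"obius inversion, and
the irreducibility, discriminant and maximality results of Jones and Manes
\cite{JM}. It then treats separately the indices that are not square-free, the
odd square-free indices, and the even square-free indices. For polynomials,
Stoll \cite{stoll26} has recently removed the M\"obius inversion by applying
quadratic characters directly to the critical orbit, and we adopt that point of
view.

Both \cite{GJ} and \cite{stoll26} rely on finding a prime $p\equiv3\pmod 4$ that
divides the numerator of a sum of two consecutive terms of the critical orbit.
For the present family such a prime need not exist. In the proof of
\cite[Theorem 5.1]{GJ}, on which the proof of Theorem \ref{thm:main} there
depends, it is obtained from the fact that the numerator $A_k$ of
$\phi^k(0)+\phi^{k+1}(0)$ is $6$ modulo $8$ for $k\geq3$. However, $A_k$ is
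negative by Lemma \ref{lem:orbit} below, so $|A_k|\equiv 2\pmod 8$ and the
inference fails. For example, when $m=2$ we have
\[
A_3=-903362=-2\,(591^2+320^2),
\]
which has no prime factor congruent to $3$ modulo $4$, because $591$ and $320$
are coprime. The same congruence marks a limit of the method for polynomials
\cite[end of Section 4]{stoll26}.

We therefore use different characters. Goksel and Jones observed that for these
values of $a$ there is a non-zero $\alpha\in\Q$ with $\phi^3(\alpha)=\phi^3(0)$,
and they used it for square-free indices. We use it for all indices at once. Let
$f_l$ be the numerator of $\phi^l(0)$ and $D_j$ that of $\alpha-\phi^j(0)$. The
point $0$ is periodic modulo $f_l$, and $\alpha$ is periodic modulo $D_j$. By
quadratic reciprocity, the Jacobi symbol $(D_j/|f_l|)$ is then periodic in $j$
modulo $l$ and in $l$ modulo $j$, so the Euclidean algorithm computes it. For
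coprime $j$ and $l$, it equals $-1$ exactly when the inverse of $j$ modulo $l$
lies between $l/2$ and $l$. Theorem \ref{thm:indep} follows from this formula
and the Chinese remainder theorem. None of the tools from \cite{GJ} and
\cite{JM} listed above is needed.

The idea of evaluating Jacobi symbols by running the Euclidean algorithm on
indices comes from the theory of Lucas sequences; see Terjanian
\cite{terjanian} and Rotkiewicz \cite{rotkiewicz}. The closest precedent we
know is Granville \cite[Section 6]{granville}, where symbols governed by the
continued fraction of the ratio of the indices are used to show that primitive
parts are not squares.

We note that \cite[Theorem 5.2]{GJ} asserts the conclusion of Theorem
\ref{thm:main} also for certain $m$ with $|m|\equiv1\pmod 4$, the first being
$m=13$, and that \cite[Theorem 5.1]{GJ} asserts a partial result for other $a$.
The proofs of these further assertions pass through the step discussed above,
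and we do not recover them.

\section{Background on the critical orbit and quadratic reciprocity}

\subsection{The critical orbit}

We fix $m$ as in Theorem \ref{thm:main}, so that $m\geq 2$.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $s=2m^2-1$ and $b=-a=2s^2$, so that $\phi(z)=1-b/z^2$;
\item $c_n=\phi^n(0)$, so that $c_1=\infty$, $c_2=1$ and $c_3=1-b$;
\item $f_0=0$, $f_1=1$, and $f_n=f_{n-1}^2-bf_{n-2}^4$ for $n\geq2$.
\end{itemize}
\medskip

By induction, $c_n=f_n/f_{n-1}^2$ in $\PP^1(\Q)$ for all $n\geq1$.

\begin{lemma}\label{lem:orbit}
The following hold.
\begin{enumerate}
\item For $n\geq2$ we have $0<c_n\leq1$ if $n$ is even, and $c_n\leq 1-b$ if $n$
is odd. In particular $\sgn(f_n)=(-1)^n$.
\item For $n\geq1$ we have $f_n\equiv1\pmod b$ and $\gcd(f_n,f_{n-1})=1$.
\item For $n\geq3$ we have $f_n\equiv-1\pmod{8m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(b-1)^2>b$, the map $\phi$ sends each of the intervals $(0,1]$ and
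$(-\infty,1-b]$ into the other. As $c_2=1$, this gives (1). The congruence in
(2) is immediate from the recursion. It shows that a prime dividing $f_n$ and
$f_{n-1}$ does not divide $b$. Such a prime therefore divides $f_{n-2}$, and
eventually $f_1=1$, which is absurd. Finally, $b-2=8m^2(m^2-1)$. So if $f_{n-1}$
and $f_{n-2}$ are each $\pm1$ modulo $8m$, then $f_n\equiv1-2\pmod{8m}$, and
(3) follows from $f_1=f_2=1$.
\end{proof}

For a prime $p\nmid b$, the map $\phi$ commutes with reduction
$\PP^1(\Q)\to\PP^1(\F_p)$, and we read congruences between points in
$\PP^1(\F_p)$. By Lemma \ref{lem:orbit}(2), for $n\geq1$ we have $c_n\equiv0$
exactly when $p\mid f_n$, and $c_n\equiv\infty$ exactly when $p\mid f_{n-1}$.

\subsection{A form of quadratic reciprocity}

\begin{lemma}\label{lem:QR}
Let $D$ and $w$ be coprime non-zero integers with $w$ odd. Assume that $w$ is a
square modulo every odd prime dividing $D$, and that $w\equiv1\pmod 8$ or
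$D\equiv1\pmod4$. Then the Jacobi symbol $\leg{D}{|w|}$ is $-1$ if $D$ and $w$
are both negative, and is $1$ otherwise.
\end{lemma}

\begin{proof}
The product of the Hilbert symbols $(D,w)_v$ over all places $v$ of $\Q$ is $1$
\cite[Chapter III, Theorems 1 and 3]{serre}. By hypothesis the factors at $2$
and at the odd primes dividing $D$ are $1$. Any other prime $p$ contributes
$\leg Dp^{v_p(w)}$. Hence $\leg D{|w|}=(D,w)_\infty$.
\end{proof}

Take $D=-m$ and $w=-s=1-2m^2$. Then $w\equiv1\pmod m$. Moreover
$w\equiv 1\pmod 8$ if $m$ is even, and $D\equiv1\pmod4$ if $m\equiv3\pmod4$.
Lemma \ref{lem:QR} thus gives
\begin{equation}\label{eq:seed}
\leg{-m}{s}=-1.
\end{equation}

\section{Jacobi symbols along the critical orbit}

Let $\epsilon=-1$ if $4\mid m$ and $\epsilon=1$ otherwise, and put
$\alpha=\epsilon s/m$. Up to sign, this is the point found in \cite{GJ}. One
computes
\begin{equation}\label{eq:alpha}
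\phi(\alpha)=-s,\qquad \phi^2(\alpha)=-1,\qquad
\phi^l(\alpha)=c_l\quad\text{for } l\geq3.
\end{equation}
For $j\geq2$ define the integer
\[
D_j=\epsilon sf_{j-1}^2-mf_j=mf_{j-1}^2(\alpha-c_j).
\]

\begin{lemma}\label{lem:D}
Let $j\geq2$.
\begin{enumerate}
\item $D_j>0$ if $j$ is odd, and $\sgn(D_j)=\epsilon$ if $j$ is even.
\item $D_j\equiv-m\pmod s$. If $m$ is even, then $D_j\equiv1\pmod4$.
\item If $p$ is an odd prime dividing $D_j$, then $p\nmid ms$ and
$c_j\equiv\alpha\pmod p$. Moreover, $p\nmid f_l$ for all $l\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:orbit}(1), because $1<|\alpha|<b-1$. The
first claim of (2) holds because $f_j\equiv1\pmod s$. If $m$ is even, then
$s\equiv-1\pmod4$. Since $f_{j-1}$ and $f_j$ are odd, we get
$D_j\equiv-\epsilon-m\equiv1\pmod4$ by the choice of $\epsilon$.

For (3), we have $D_j\equiv-m\pmod s$ and $D_j\equiv\epsilon s\pmod m$, where
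$\gcd(m,s)=1$. So $p\nmid ms$. Also $p\nmid f_{j-1}$, as otherwise $p$ would
divide $f_j$ too. Hence $c_j\equiv\alpha\pmod p$. If $p\mid f_l$, then
$c_l\equiv0\pmod p$, so the sequence $(c_n)_{n\geq0}$ has period $l$ modulo $p$.
By Eq.~\ref{eq:alpha},
\[
\alpha\equiv c_j\equiv c_{j+3l}\equiv\phi^{3l}(\alpha)=c_{3l}\equiv0\pmod p,
\]
which contradicts $p\nmid s$.
\end{proof}

\begin{definition}
For $j\geq2$ and $l\geq3$, let
\[
\chi(j,l)=\leg{D_j}{|f_l|}.
\]
This is $\pm1$ by Lemma \ref{lem:D}(3). We extend $\chi$ to all pairs of
positive integers other than $(1,1)$ by setting
\[
\chi(1,l)=1\ \ (l\geq2),\qquad \chi(j,1)=-1,\quad
\chi(j,2)=\sgn(D_j)\ \ (j\geq2).
\]
\end{definition}

\begin{lemma}\label{lem:euclid}
For all $(j,l)\neq(1,1)$ we have $\chi(j+l,l)=\chi(j,l)=\chi(j,l+j)$.
\end{lemma}

\begin{proof}
We begin with the first equality. It is trivial for $l=1$ and follows from Lemma
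\ref{lem:D}(1) for $l=2$. Let $l\geq3$ and let $p$ be a prime dividing $f_l$.
Then $p\nmid 2ms$ by Lemma \ref{lem:orbit}, and $c_{j+l}\equiv c_j\pmod p$. For
$i\geq2$ we have
\[
\leg{D_i}{p}=\leg{m(\alpha-c_i)}{p}\ \text{ if } c_i\not\equiv\infty,
\qquad
\leg{D_i}{p}=\leg{2m}{p}\ \text{ if } c_i\equiv\infty.
\]
Indeed, in the second case $p\mid f_{i-1}$, so that
$D_i\equiv-mf_i\equiv2m(sf_{i-2}^2)^2\pmod p$. Thus $\leg{D_i}p$ depends only on
$c_i$ modulo $p$, which proves the equality for $j\geq2$. For $j=1$ we have
$c_{1+l}\equiv\infty\pmod p$, and so $\chi(1+l,l)=\leg{2m}{|f_l|}$. This is $1$
by Lemma \ref{lem:QR} with $w=-f_l\equiv1\pmod{8m}$.

The second equality is trivial for $j=1$, so let $j\geq2$. Put $e_1=-s$,
$e_2=-1$, and $e_l=f_l$ for $l\geq3$. We apply Lemma \ref{lem:QR} to $D=D_j$ and
the odd integer $w=e_lf_{l+j}$. If $p$ is an odd prime dividing $D_j$, then
$c_{l+j}\equiv\phi^l(\alpha)\pmod p$. By Eq.~\ref{eq:alpha} and Lemma
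\ref{lem:D}(3), it follows that $w$ is a non-zero square modulo $p$. By Lemma
\ref{lem:orbit}(3) we have $w\equiv1\pmod8$, except when $l=1$ and $m$ is even,
and in that case $D_j\equiv1\pmod4$. So Lemma \ref{lem:QR} applies.

If $l\neq2$, then $w$ has sign $(-1)^j$. As $D_j>0$ for odd $j$, the numbers
$D_j$ and $w$ are not both negative, and we obtain
\[
\chi(j,l+j)=\leg{D_j}{|e_l|}.
\]
The right side is $\chi(j,l)$ by definition if $l\geq3$. If $l=1$, it is
$\leg{-m}{s}=-1=\chi(j,1)$ by Lemma \ref{lem:D}(2) and Eq.~\ref{eq:seed}.
Finally, if $l=2$, then $w=-f_{j+2}$ is negative for even $j$, and hence
whenever $D_j$ is negative. Thus $\chi(j,j+2)=\sgn(D_j)=\chi(j,2)$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $j\geq1$ and $l\geq3$, and put $g=\gcd(j,l)$.
\begin{enumerate}
\item If $g>1$, then $\chi(j,l)=\chi(g,g)$.
\item If $g=1$, let $u$ be the inverse of $j$ modulo $l$ with $0<u<l$. Then
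$\chi(j,l)=1$ if $u<l/2$, and $\chi(j,l)=-1$ if $u>l/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:euclid} by repeatedly subtracting the
smaller index from the larger.

For (2), we show that for every coprime pair $(j,l)\neq(1,1)$ there are integers
$u,v$ with $uj-vl=1$ such that the interval $[v/j,\,u/l]$ lies in $[0,1/2]$ if
$\chi(j,l)=1$, and in $[1/2,1]$ if $\chi(j,l)=-1$. For $(j,l)=(1,2)$ take
$(u,v)=(1,0)$, and for $(j,l)=(2,1)$ take $(u,v)=(1,1)$. Every other coprime
pair except $(1,1)$ is reached from one of these two by the moves
$(j,l)\mapsto(j+l,l)$ and $(j,l)\mapsto(j,l+j)$, which preserve $\chi$. Under
these moves, replace $(u,v)$ by $(u,v+u)$ and $(u+v,v)$ respectively. This
preserves $uj-vl=1$ and replaces one endpoint of the interval by the interior
point $(u+v)/(j+l)$. The claim follows by induction. When $l\geq3$ the reduced
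fraction $u/l$ is not $0$, $1/2$ or $1$, and we obtain (2).
\end{proof}

\begin{example}
Let $m=2$. Then $f_5=-8589174817$ and $(D_2,D_3,D_4)=(5,201,47241)$. The symbols
$\leg{D_j}{|f_5|}$ for $j=2,3,4$ are $-1,1,-1$, and the inverses of $2,3,4$
modulo $5$ are $3,2,4$.
\end{example}

\section{Galois-theoretic results over $\Q$}

By Lemma \ref{lem:orbit}(1), $c_n\neq0$ for all $n\geq1$. Hence no iterated
preimage $\beta$ of $0$ equals $\infty=c_1$ or $1=c_2$, and each such $\beta$
has the two distinct preimages $\pm\sqrt{b/(1-\beta)}$. So $T_\infty$ is a
complete binary tree.

The following criterion is the analogue for $\phi$ of one due to Stoll
\cite[Section 1]{stoll92}. The argument with maximal subgroups is well known;
compare \cite{kadets} and \cite{FP}.

\begin{proposition}\label{prop:criterion}
Let $n\geq1$. If the $n$ numbers $b,c_3,\ldots,c_{n+1}$ are independent modulo
squares, then $G_n=\Aut(T_n)$.
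\end{proposition}

\begin{proof}
For $1\leq i\leq n$, let $\sgn_i\colon\Aut(T_n)\to\{\pm1\}$ be the sign of the
action on level $i$. Choose one element from each pair $\pm z$ on that level,
and let $\delta_i$ be the product of the chosen elements. An element
$\sigma\in G_n$ acts on level $i$ as a permutation of the pairs that respects
these choices, which is even, followed by some transpositions
$z\leftrightarrow-z$. Therefore $\sigma(\delta_i)=\sgn_i(\sigma)\delta_i$.

Let $P_i(x)=\prod_{\beta\in\phi^{-i}(0)}(x-\beta)\in\Q[x]$, so that $P_0(x)=x$.
The two preimages of $\beta$ are the roots of
$x^2-b/(1-\beta)=x^2(\phi(x)-\beta)/(1-\beta)$. Hence
\[
\delta_i^2=\frac{b^{2^{i-1}}}{P_{i-1}(1)},\qquad
P_i(x)=x^{2^i}\,\frac{P_{i-1}(\phi(x))}{P_{i-1}(1)}.
\]
Apply the second identity repeatedly, starting at $x=1=c_2$. This shows that
$P_1(1)\cdots P_i(1)$ equals $c_{i+2}$ up to a rational square. Thus
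$\delta_1^2=b$, and $\delta_2^2\cdots\delta_i^2$ equals $c_{i+1}$ up to a
rational square for $i\geq2$. By hypothesis, then,
$\delta_1^2,\ldots,\delta_n^2$ are independent modulo squares. So no non-empty
product of distinct $\sgn_i$ is trivial on $G_n$.

Now $\Aut(T_n)$ is generated by $n$ elements: for each level $i<n$, take an
automorphism that exchanges the two branches at one vertex of level $i$ and
fixes everything else. (By induction the first $n-1$ of these map onto
generators of $\Aut(T_{n-1})$, and the conjugates of the last under the group
they generate give the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$.) So there are at
most $2^n$ homomorphisms $\Aut(T_n)\to\{\pm1\}$. The $2^n$ products of the
$\sgn_i$ are distinct, and hence are all of them. It follows that $G_n$ lies in
no subgroup of index $2$. Every proper subgroup of a finite $2$-group lies in
such a subgroup, so $G_n=\Aut(T_n)$.
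\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
We may replace each $c_l$ by $f_l$. Since $v_2(b)=1$ and the $f_l$ are odd, a
product that involves $b$ is not a square. Suppose then that
$\prod_{l\in S}f_l$ is a square, where $S$ is a finite non-empty set of integers
$l\geq3$. By multiplicativity of the Jacobi symbol,
\begin{equation}\label{eq:relation}
\prod_{l\in S}\chi(j,l)=1\qquad\text{for all } j\geq1.
\end{equation}
We will find two values of $j$ for which these products differ in exactly one
factor.

Among the elements of $S$ with the fewest distinct prime factors, let $k$ be the
smallest. Let $S_0$ consist of those $l\in S$ all of whose prime factors divide
$k$. Every $l\in S_0$ has the same prime factors as $k$ and satisfies $l\geq k$.
Put
\[
x=\begin{cases}
(k+1)/2&\text{if $k$ is odd,}\\
k/2+1&\text{if } k\equiv0\pmod4,\\
k/2+2&\text{if } k\equiv2\pmod4.
\end{cases}
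\]
Then $x$ is coprime to $k$, with $k/2<x<k$ and $2x\leq k+4$. If $l\in S_0$ and
$l\neq k$, then $x<l/2$. Indeed, if $k$ is a prime power then $l\geq2k$, and
otherwise $l-k$ is divisible by two distinct primes, so $l\geq k+6$.

Write $\prod_{l\in S}l=AB$, where every prime factor of $A$ divides $k$ and $B$
is coprime to $k$. Choose positive multiples $j$ and $j'$ of $B$ with
\[
jx\equiv1\pmod A,\qquad j'\equiv1\pmod A.
\]
If $l\in S\setminus S_0$, then $\gcd(j,l)=\gcd(B,l)=\gcd(j',l)>1$, so
$\chi(j,l)=\chi(j',l)$ by Proposition \ref{prop:formula}(1). If $l\in S_0$, then
$l\mid A$, so the inverses of $j$ and $j'$ modulo $l$ are $x$ and $1$. By
Proposition \ref{prop:formula}(2) we have $\chi(j',l)=1$, while $\chi(j,l)=-1$
exactly when $l=k$. So the products in Eq.~\ref{eq:relation} for $j$ and $j'$
have opposite signs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
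By Theorem \ref{thm:indep} and Proposition \ref{prop:criterion}, we have
$G_n=\Aut(T_n)$ for all $n\geq 1$, and hence $G_\infty=\Aut(T_\infty)$. Since
$\Aut(T_n)$ has order $2^{2^n-1}$, we get $[K_n:K_{n-1}]=2^{2^{n-1}}$.
\end{proof}

\begin{remark}
For $m\equiv1\pmod4$ the symbol in Eq.~\ref{eq:seed} is $+1$. The two starting
values $\chi(1,2)$ and $\chi(2,1)$ would then agree, and the argument gives
nothing. Some restriction on $m$ is necessary, since for $m=1$ we have
$\phi^n(0)=-1$ for all $n\geq3$, and Theorem \ref{thm:indep} fails.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FP}
A. Ferraguti and C. Pagano, \emph{Constraining images of quadratic arboreal
representations}, arXiv:2004.02847.

\bibitem{GJ}
V. Goksel and R. Jones, \emph{On the arithmetic of bicritical rational
functions}, arXiv:2601.20122 (2026).

\bibitem{granville}
A. Granville, \emph{Primitive prime factors in second order linear recurrence
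sequences}, arXiv:1212.6306.

\bibitem{JM}
R. Jones and M. Manes, \emph{Galois theory of quadratic rational functions},
Comment. Math. Helv. \textbf{89} (2014), 173--213.

\bibitem{kadets}
B. Kadets, \emph{Large arboreal Galois representations}, arXiv:1802.09074.

\bibitem{odoni}
R. W. K. Odoni, \emph{Realising wreath products of cyclic groups as Galois
groups}, Mathematika \textbf{35} (1988), 101--113.

\bibitem{rotkiewicz}
A. Rotkiewicz, \emph{Applications of Jacobi's symbol to Lehmer's numbers}, Acta
Arith. \textbf{42} (1983), 163--187.

\bibitem{serre}
J.-P. Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7,
Springer, 1973.

\bibitem{stoll92}
M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch.
Math. \textbf{59} (1992), 239--244.

\bibitem{stoll26}
M. Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?},
arXiv:2611.14014 (2026).

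\bibitem{terjanian}
G. Terjanian, \emph{Sur l'\'equation $x^{2p}+y^{2p}=z^{2p}$}, C. R. Acad. Sci.
Paris \textbf{285} (1977), 973--975.

\end{thebibliography}

\end{document}
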